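\documentclass{amsart}
\usepackage{amssymb,amscd}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\overline{I}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\Prop}{\mathcal{R}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RCb}{\overline{\mathrm{RC}}}
\newcommand{\Rlh}{\overline{\mathrm{lh}}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\fb}{\overline{f}_0}
\newcommand{\eb}{\overline{e}_0}
\newcommand{\phib}{\overline{\varphi}}

\begin{document}
\title{Affine crystal operators on rigged configurations of nonexceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
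Schilling and Wang proved that the bijection between tensor products of
Kirillov--Reshetikhin crystals of type $A_n^{(1)}$ and rigged configurations is an
affine crystal isomorphism, with $e_0$ and $f_0$ defined through promotion. We give a
direct rule for $e_0$ and $f_0$ on rigged configurations, and prove it for arbitrary
tensor products in every nonexceptional affine type. In types $A_n^{(1)}$ and $D_n^{(1)}$,
the operator $f_0$ removes a box from each string in an optimal set of strings whose simple
roots add up to the highest root. As a consequence we obtain the level-restricted $X=M$
identity of weight zero in type $D_n^{(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Kerov, Kirillov and Reshetikhin~\cite{KKR,KR} introduced rigged configurations in their work
on the Bethe Ansatz. A bijection $\Phi$ between the paths in a tensor product of
Kirillov--Reshetikhin (KR) crystals and rigged configurations was constructed in~\cite{KSS}
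for type $A_n^{(1)}$, in~\cite{OSSS} for type $D_n^{(1)}$, and in~\cite{OSScr} for the other
nonexceptional types. The classical Kashiwara operators act on rigged configurations by a
simple rule~\cite{S06}, and $\Phi$ commutes with them~\cite{DS,Sak,OSScr}.

Less is known about the affine operators $e_0$ and $f_0$. In type $A_n^{(1)}$, Schilling and
Wang~\cite{SW} proved that an algorithm proposed in~\cite{S06} computes promotion on rigged
configurations. Conjugating $e_1$ and $f_1$ by this algorithm makes $\Phi$ an affine crystal
isomorphism, and these operators can be pulled back to the types obtained by folding
$A_{2n-1}^{(1)}$. In type $D_n^{(1)}$, Okado, Sakamoto and Schilling~\cite{OSaS} described the
affine structure for a single KR crystal. Conjectures for further cases appear
in~\cite{Scr1}. As far as we know, no rule was available for general tensor products in types
$D_n^{(1)}$, $B_n^{(1)}$ and $A_{2n-1}^{(2)}$, and the rule in type $A_n^{(1)}$ had no
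description without promotion.

In this paper we define operators $\fb$ and $\eb$ on rigged configurations, using only the
classical root system and the lengths and colabels of the strings. We prove that the diagram
\[
\begin{CD}
\Path(B) @>{\Phi}>> \RC(B)\\
@V{f_0}VV @VV{\fb}V\\
\Path(B)\sqcup\{0\} @>>{\Phi}> \RC(B)\sqcup\{0\}
\end{CD}
\]
and its analogue for $e_0$ commute for every tensor product of type $A_n^{(1)}$ or
$D_n^{(1)}$. We also obtain closed formulas for $\varphi_0$ and $\varepsilon_0$. The
remaining nonexceptional types follow by folding. The proof does not use the theorem
of~\cite{SW}. Exceptional types are not treated.

Several ingredients come from earlier work. Reducing to the left-hat map with the help of
the $R$-matrix is part of the strategy of~\cite{SW}. The function that we maximize is a
variant of the one in the ultradiscrete tau functions of Kuniba, Sakamoto and
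Yamada~\cite{KSY1}. In~\cite{KSY2} the same authors conjectured an identity in type
$D_n^{(1)}$ between a tau function, generalized energies and $\varphi_0$. The description of
left-hat as a walk in a crystal graph is from~\cite{OSano,Scr2}, and our auxiliary operators
$d_a$ are the $*$-crystal operators of Salisbury and Scrimshaw~\cite{SalS}. In type
$A_n^{(1)}$, the rigged configurations of highest weight paths with bounded $\varepsilon_0$
were characterized by Schilling and Shimozono~\cite{SS}.

Section~\ref{sec:prelim} contains the definitions and the main results,
Theorems~\ref{thm:main} and~\ref{thm:fold} and Corollaries~\ref{cor:iso}
and~\ref{cor:level}. Section~\ref{sec:outline} breaks the proof of Theorem~\ref{thm:main}
into steps and illustrates them on an example. The steps are carried out in
Sections~\ref{sec:d} to~\ref{sec:inverse}. Sections~\ref{sec:fold} and~\ref{sec:level} treat
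the folded types and level restriction. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries and the main result}\label{sec:prelim}

Unless stated otherwise, $\g$ is of type $A_n^{(1)}$ with $n\ge1$ or $D_n^{(1)}$ with
$n\ge4$. Let $\J=\{1,\dots,n\}$. We write $\alpha_a$ and $\varpi_a$ $(a\in\J)$ for the
classical simple roots and fundamental weights, and $\theta=\sum_a\theta_a\alpha_a$ for the
highest root. The invariant form is normalized by $\|\alpha_a\|^2=(\alpha_a|\alpha_a)=2$.
Recall that $(\theta|\alpha_a)\ge0$ for all $a$, and that $(\theta|\varpi_1)=1$.

\subsection{Paths}
For $B=((r_1,s_1),\dots,(r_K,s_K))$ let
$\Path(B)=B^{r_1,s_1}\otimes\dots\otimes B^{r_K,s_K}$ be the tensor product of KR crystals.
All weights are classical. Thus $f_0$ adds $\theta$ to the weight, and
$\varepsilon_0(b)=\varphi_0(b)+(\theta|\wt\,b)$. Our convention for tensor products is that
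of~\cite{SW}:
\[
\varphi_0(b\otimes b')=\varphi_0(b)+\max(0,\varphi_0(b')-\varepsilon_0(b)),
\]
and $f_0$ acts on $b'$ if $\varphi_0(b')>\varepsilon_0(b)$ and on $b$ otherwise. The
combinatorial $R$-matrix $R$ is the affine crystal isomorphism that permutes tensor factors.

The \textbf{maximal element} $u$ of $\Path(B)$ is the unique element of weight
$\sum_js_j\varpi_{r_j}$. Every other weight is lower. Hence $\varphi_0(u)=0$, and for every
path $b$
\begin{equation}\label{eq:vacuum}
\varphi_0(b\otimes u)=\varphi_0(b),\qquad f_0(b\otimes u)=f_0b\otimes u.
\end{equation}

We identify an element of $B^{1,1}$ with its weight $\mu$, which lies in the Weyl group orbit
of $\varpi_1$. Then $(\mu|\alpha)\in\{0,\pm1\}$ for every root $\alpha$, and
\begin{equation}\label{eq:phi}
\varphi_0(\mu\otimes b')=\max\bigl(0,\varphi_0(b')-(\theta|\mu)\bigr).
\end{equation}
If this number is positive, then
\begin{equation}\label{eq:f}
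f_0(\mu\otimes b')=\begin{cases}\mu\otimes f_0b'&\text{if }\varphi_0(b')>0,\\
(\mu+\theta)\otimes b'&\text{if }\varphi_0(b')=0.\end{cases}
\end{equation}

\subsection{Rigged configurations}
We record colabels instead of labels. A \textbf{string} is a triple
$v=(a,\ell_v,c_v)\in\J\times\Z\times\Z$, with \textbf{color} $a$, \textbf{length} $\ell_v$
and \textbf{colabel} $c_v$. We call $v$ an $a$-string and put $\alpha_v=\alpha_a$. It is
\textbf{singular} if $c_v=0$, and \textbf{null} if $\ell_v=c_v=0$.

A \textbf{system} is a finite multiset of strings. Let $\Prop$ be the set of systems in which
all lengths are positive and all colabels are nonnegative. For a system $U$ put
\[
\beta(U)=\sum_{v\in U}\alpha_v,\qquad |U|=\sum_{v\in U}\ell_v,
\]
and let $U_{<k}$ and $U_{\le k}$ consist of the strings of length $<k$ and $\le k$. For a
weight $\lambda$, the \textbf{shift} $U+\lambda$ is obtained by adding $(\lambda|\alpha_v)$
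to each colabel $c_v$.

Given $B$ and $\rho\in\Prop$, the vacancy numbers and the weight are
\[
p_i^{(a)}=\sum_{j:\,r_j=a}\min(i,s_j)-\sum_{v\in\rho}(\alpha_a|\alpha_v)\min(i,\ell_v),
\qquad
\wt\,\rho=\sum_js_j\varpi_{r_j}-\sum_{v\in\rho}\ell_v\alpha_v .
\]
The \textbf{label} of $(a,\ell,c)$ is $p_\ell^{(a)}-c$. The set $\RCb(B)$ of highest weight
rigged configurations consists of the $\rho\in\Prop$ whose vacancy numbers and labels are all
nonnegative. The set $\RC(B)$ of unrestricted rigged configurations is its closure under the
classical crystal operators of~\cite{S06}. With our convention, every $\RC(B)$ is a subset
of the single set $\Prop$.

\subsection{The bijection}
\begin{definition}\label{def:walk}
Let $\tau$ be a system with nonnegative colabels. The \textbf{walk} on $\tau$ starts at
$\mu_0=\varpi_1$. Suppose that $t_1,\dots,t_j$ have been chosen. A string $v$ not yet chosen
is \textbf{eligible} if it is singular, $(\mu_j|\alpha_v)=1$, and, when $j>0$, it is at least
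as long as $t_j$. If there are eligible strings, choose a shortest one $t_{j+1}$ and put
$\mu_{j+1}=\mu_j-\alpha_{t_{j+1}}$. Otherwise stop and put $r=j$.

Form $\tau'$ as follows. Shorten each $t_i$ by one and keep it singular. Replace the colabel
of every other string $v$ by $c_v-(\alpha_v|\mu_i)$, where $i$ is the number of chosen
strings of length at most $\ell_v$. We write $\Delta(\tau)=(\mu_r,\tau')$. For
$\rho\in\Prop$, let $\Rlh(\rho)$ be $\Delta(\rho)$ with the strings of length zero deleted.
\end{definition}

This is the \textbf{left-hat} algorithm of~\cite{KSS,OSSh1}, also denoted $\delta$. The
change of colabels says that the strings not chosen keep their labels. We use the following
known properties of $\Phi$.

\begin{theorem}[\cite{KSS,DS,Sak,OSSS}]\label{thm:known}\mbox{}
\begin{enumerate}
\item $\Phi:\Path(B)\to\RC(B)$ is an isomorphism of classical crystals.
\item $\Phi\circ R=\Phi$.
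\item For each $(r,s)$ there is a partial map $\Prop\to B^{r,s}\times\Prop$ that sends
$\Phi(x\otimes b')$ to $(x,\Phi(b'))$ for all $x\in B^{r,s}$, all $B'$ and all
$b'\in\Path(B')$. For $(r,s)=(1,1)$ it is $\Rlh$. If $x$ is maximal, then
$\Phi(x\otimes b')$ and $\Phi(b')$ have the same lengths and labels.
\end{enumerate}
\end{theorem}

Part (3) is the recursive definition of $\Phi^{-1}$. The map does not depend on $B'$ because
each step of the recursion (left-hat, its spin version, left-split and box-split) reads and
changes only lengths and colabels.

\begin{lemma}\label{lem:stable}\mbox{}
\begin{enumerate}
\item Let $C_N$ consist of $N$ copies of $(a,1)$ for each $a\in\J$. For all $\rho\in\Prop$
and all $B$, we have $\rho\in\RCb(B,C_N)$ when $N$ is large.
\item $\Phi(b\otimes u)=\Phi(b)$ in $\Prop$ for every path $b$ and every maximal element $u$.
\item $\Rlh$ is injective on $\Prop$.
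\end{enumerate}
\end{lemma}
\begin{proof} See Appendix~\ref{sec:app}. \end{proof}

\subsection{The affine operators}
A \textbf{$\theta$-set} of a system $\tau$ is a submultiset $U$ with $\beta(U)=\theta$. Its
\textbf{gain} is
\begin{equation}\label{eq:G}
G(U)=\sum_{v\in U}\bigl((\theta|\alpha_v)\ell_v-c_v\bigr)
-\frac12\sum_{v,w\in U}(\alpha_v|\alpha_w)\min(\ell_v,\ell_w).
\end{equation}
In type $A_n^{(1)}$ a $\theta$-set has one string $(a,\ell_a,c_a)$ of each color, and
\[
G(U)=\ell_1-\sum_{a<n}\max(0,\ell_a-\ell_{a+1})-\sum_ac_a .
\]
In general, let $\ell_{\min}$ be the smallest length in $U$. Then
\begin{equation}\label{eq:G2}
G(U)=\ell_{\min}-\sum_{v\in U}c_v
-\sum_{k>\ell_{\min}}\Bigl(\tfrac12\|\beta(U_{<k})\|^2-1\Bigr)
\ \le\ \ell_{\min}-\sum_{v\in U}c_v .
\end{equation}
Indeed, adding $1$ to all lengths raises both sides of the equality by $1$, so we may assume
that the lengths are positive. With $\beta_k=\theta-\beta(U_{<k})$, the boxes in column $k$
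contribute $(\theta|\beta_k)-\frac12\|\beta_k\|^2=1-\frac12\|\beta(U_{<k})\|^2$
to~\eqref{eq:G}. The inequality holds because $\|\beta\|^2\ge2$ for every nonzero $\beta$ in
the root lattice.

Let $\psi(\tau)$ be the largest gain of a $\theta$-set of $\tau$, or $-\infty$ if there is no
$\theta$-set. A $\theta$-set is \textbf{optimal} if its gain is $\psi(\tau)$.

\begin{lemma}\label{lem:lattice}
Suppose that $\tau$ has a $\theta$-set. Order the strings of each color linearly, so that
lengths weakly increase. Write $U\le V$ if, for all $a$ and $j$, the $j$-th $a$-string of $U$
is equal to or precedes the $j$-th $a$-string of $V$. Then there is a least and a greatest
optimal set. As multisets, they are the unique optimal sets that minimize and maximize $|U|$.
\end{lemma}
\begin{proof} See Appendix~\ref{sec:app}. \end{proof}

\begin{definition}
Let $S$ and $P$ be the least and the greatest optimal set of $\tau$.
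\begin{enumerate}
\item To obtain $F\tau$, shorten each string of $S$ by one and keep its colabel. Add
$(\alpha_v|\beta(S_{\le\ell_v}))$ to the colabel of every other string $v$.
\item To obtain $E\tau$, lengthen each string of $P$ by one and keep its colabel. Subtract
$(\alpha_v|\beta(P_{<\ell_v}))$ from the colabel of every other string $v$.
\end{enumerate}
\end{definition}

In other words, the selected strings keep their colabels and the other strings keep their
labels. Both operators commute with shifts, and
$\psi(\tau+\lambda)=\psi(\tau)-(\theta|\lambda)$.

Let $Z$ be the system with $\theta_a$ null strings of each color $a$. For $\rho\in\Prop$ put
$\rho^\circ=\rho\cup Z$ and
\[
\phib(\rho)=\psi(\rho^\circ)=\max(0,\psi(\rho)).
\]
The second equality follows from $G(Z)=0$ and~\eqref{eq:G2}. If $\phib(\rho)>0$, all optimal
sets of $\rho^\circ$ lie in $\rho$.

\begin{definition}
For $\rho\in\Prop$, let $\fb(\rho)$ be $F(\rho^\circ)$ with the strings of length zero
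deleted if $\phib(\rho)>0$, and let $\fb(\rho)=0$ otherwise. For $\rho\in\RC(B)$, let
$\eb(\rho)$ be $E(\rho^\circ)$ with the strings of length zero deleted if
$\phib(\rho)+(\theta|\wt\,\rho)>0$, and let $\eb(\rho)=0$ otherwise.
\end{definition}

\subsection{The main result}
We put $\Phi(0)=0$.

\begin{theorem}\label{thm:main}
Let $\g$ be of type $A_n^{(1)}$ or $D_n^{(1)}$, let $B$ be arbitrary, and let
$b\in\Path(B)$. Then
\begin{enumerate}
\item $\varphi_0(b)=\phib(\Phi(b))$, and hence
$\varepsilon_0(b)=\phib(\Phi(b))+(\theta|\wt\,b)$;
\item $\Phi(f_0b)=\fb(\Phi(b))$;
\item $\Phi(e_0b)=\eb(\Phi(b))$.
\end{enumerate}
\end{theorem}

Each of the other nonexceptional types $\g$ is a folding of an ambient type $\widehat\g$.
This is $A_{2n-1}^{(1)}$ for $C_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n}^{(2)\dagger}$ and
$D_{n+1}^{(2)}$, and it is $D_{n+1}^{(1)}$ for $B_n^{(1)}$ and $A_{2n-1}^{(2)}$. Let $\emb$
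be the embedding of rigged configurations of type $\g$ into those of type $\widehat\g$ used
in~\cite{OSScr}, which duplicates and rescales the rigged partitions. Let $\kappa$ be the
scaling factor of the node $0$. Thus $\kappa=2$ for $B_n^{(1)}$, $C_n^{(1)}$ and
$A_{2n}^{(2)\dagger}$, and $\kappa=1$ otherwise.

\begin{theorem}\label{thm:fold}
Let $\g$ be one of these six types, let $B$ be arbitrary, and put $\Psi=\emb\circ\Phi$. For
$b\in\Path(B)$ we have
\[
\kappa\,\varphi_0(b)=\phib(\Psi(b)),\qquad
\Psi(f_0b)=\fb^{\,\kappa}(\Psi(b)),\qquad
\Psi(e_0b)=\eb^{\,\kappa}(\Psi(b)),
\]
the last two whenever $f_0b\ne0$, respectively $e_0b\ne0$.
\end{theorem}

Since $\Phi$ is a classical crystal isomorphism, the two theorems give the following.

\begin{corollary}\label{cor:iso}
With these operators on $\RC(B)$, the map $\Phi$ is an affine crystal isomorphism for every
tensor product of KR crystals of nonexceptional type.
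\end{corollary}

The formula for $\varepsilon_0$ also has an enumerative consequence.

\begin{corollary}\label{cor:level}
Let $\g$ be of type $D_n^{(1)}$, and let $L$ be a positive integer with $s_j\le L$ for all
$j$. A classically highest weight path $b\in\Path(B)$ of weight zero satisfies
$\varepsilon_0(b)\le L$ if and only if all strings of $\Phi(b)$ have length at most $L$.
Hence, summing over these paths,
\[
\sum_bq^{D(b)}=\sum_\nu q^{\cc(\nu)}\prod_{a\in\J}\prod_{i=1}^{L}
\genfrac{[}{]}{0pt}{}{p_i^{(a)}+N_i^{(a)}}{N_i^{(a)}}_q .
\]
Here $D$ is the coenergy of~\cite{OSSS}. The sum on the right is over all $n$-tuples $\nu$ of
partitions with weight zero, nonnegative vacancy numbers and parts at most $L$. The number of
parts $i$ in $\nu^{(a)}$ is $N_i^{(a)}$, and
$\cc(\nu)=\frac12\sum(\alpha_a|\alpha_{a'})\min(i,j)N_i^{(a)}N_j^{(a')}$.
\end{corollary}

This is the level-restricted $X=M$ identity conjectured in~\cite{HKOTY}. Its analogue in type
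$A_n^{(1)}$ was proved in~\cite{SS}; see~\cite{S07} for a survey.

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

We factor left-hat into a shift followed by elementary operators, each of which shortens one
string. The main step is to show that $F$ commutes with each elementary operator.

\begin{definition}
Let $\tau$ be a system containing an $a$-string, and let $m_a(\tau)$ be the smallest colabel
of an $a$-string. Let $t=(a,\ell,m)$ be a shortest $a$-string with $m=m_a(\tau)$. To obtain
$d_a\tau$, replace $t$ by $(a,\ell-1,m+1)$ and add $(\alpha_a|\alpha_v)$ to the colabel of
every other string $v$ with $\ell_v\ge\ell$.
\end{definition}

\subsection{A running example}
Take $b=\overline1\otimes2\otimes\overline2\otimes1$ in type $D_4^{(1)}$, where
$\theta=\alpha_1+2\alpha_2+\alpha_3+\alpha_4$. Writing a string as $\ell_c$ and separating
the colors by bars, we have
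\[
\rho=\Phi(b)=(3_0,1_0\mid2_0,2_0\mid2_0\mid2_0).
\]
There are two $\theta$-sets, one for each $1$-string, and both have gain $1$. So
$\phib(\rho)=1$, and
\[
\fb(\rho)=(3_0\mid1_0,1_0\mid1_0\mid1_0),\qquad
\eb(\rho)=(4_0,1_0\mid3_0,3_0\mid3_0\mid3_0).
\]
These are the images of $f_0b=2\otimes2\otimes\overline2\otimes1$ and
$e_0b=\overline1\otimes2\otimes\overline2\otimes\overline2$. The map $\Delta$, which splits
off the letter $\overline1$, factors as follows.
\[
\begin{array}{c|l|c}
\text{step}&\text{system}&\psi\\ \hline
\text{shift by }-\varpi_1&(3_{-1},1_{-1}\mid2_0,2_0\mid2_0\mid2_0)&2\\
d_1&(3_1,0_0\mid2_{-1},2_{-1}\mid2_0\mid2_0)&2\\
d_2&(3_0,0_0\mid2_1,1_0\mid2_{-1}\mid2_{-1})&1\\
d_3,\,d_4&(3_0,0_0\mid2_{-1},1_0\mid1_0\mid1_0)&1\\
d_2&(3_{-1},0_0\mid1_0,1_0\mid1_0\mid1_0)&0\\
d_1&(2_0,0_0\mid1_0,1_0\mid1_0\mid1_0)&0
\end{array}
\]
Each $d_a$ lowers $\psi$ by $(\theta|\alpha_a)$.

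\subsection{The reduction}
\begin{theorem}\label{thm:d}
Let $\tau$ be a system with a $\theta$-set, and let $a\in\J$. Then
\begin{enumerate}
\item $m_a(F\tau)=m_a(\tau)$;
\item $\psi(d_a\tau)=\psi(\tau)-(\theta|\alpha_a)$;
\item $Fd_a\tau=d_aF\tau$.
\end{enumerate}
\end{theorem}
\begin{proof} See Section~\ref{sec:d}. \end{proof}

\begin{theorem}\label{thm:factor}
Let $\tau$ have nonnegative colabels, and let $\Delta(\tau)=(\mu,\tau')$. Start from
$\tau-\varpi_1$ and, as long as possible, apply some $d_a$ for which $m_a<0$. For any
choices, the process ends at $\tau'$, and the roots $\alpha_a$ of the operators applied add
up to $\varpi_1-\mu$.
\end{theorem}
\begin{proof} See Section~\ref{sec:factor}. \end{proof}

Suppose in addition that $\tau$ has a $\theta$-set. By Theorem~\ref{thm:d}, $F\tau$ has
nonnegative colabels, and a sequence of operators that completes the process for $\tau$ also
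completes it for $F\tau$. Therefore
\begin{equation}\label{eq:DeltaF}
\psi(\tau')=\psi(\tau)+(\theta|\mu),\qquad \Delta(F\tau)=(\mu,F\tau').
\end{equation}
After accounting for strings of length zero, this gives the counterpart of~\eqref{eq:phi}
and~\eqref{eq:f}.

\begin{theorem}\label{thm:lh}
Let $\rho\in\Prop$ and $\Rlh(\rho)=(\mu,\rho')$. Then
$\phib(\rho)=\max(0,\phib(\rho')-(\theta|\mu))$. If this number is positive, then
$\fb(\rho)\in\Prop$ and
\[
\Rlh(\fb(\rho))=\begin{cases}(\mu,\fb(\rho'))&\text{if }\phib(\rho')>0,\\
(\mu+\theta,\rho')&\text{if }\phib(\rho')=0.\end{cases}
\]
\end{theorem}
\begin{proof} See Section~\ref{sec:lh}. \end{proof}

The running example falls under the second case.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
The \textbf{size} of $\rho\in\Prop$ is the pair consisting of $|\rho|$ and the sum of the
colabels of the $1$-strings. We order sizes lexicographically and induct on the size of
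$\rho=\Phi(b)$, for all $B$ at once.

Suppose that $\rho$ has no $1$-string. Then it has no $\theta$-set, so $\phib(\rho)=0$. Also
$f_0b=0$, because $\wt\,b+\theta$ exceeds the maximal weight in the coefficient of
$\alpha_1$.

Otherwise, let $u$ be the maximal element of $B^{1,1}$, and write
$R(b\otimes u)=\mu\otimes b'$ with $\mu\in B^{1,1}$. By~\eqref{eq:vacuum},
Theorem~\ref{thm:known}(2) and Lemma~\ref{lem:stable}(2), replacing $b$ by $\mu\otimes b'$
changes none of $\Phi(b)$, $\varphi_0(b)$ and $\Phi(f_0b)$. So we may assume
$b=\mu\otimes b'$. Then $\Rlh(\rho)=(\mu,\rho')$ with $\rho'=\Phi(b')$.

The size of $\rho'$ is smaller than that of $\rho$: either the walk removes a box, or it
chooses no string and the colabels of the $1$-strings drop by one. Thus (1) and (2) hold for
$b'$. Comparing~\eqref{eq:phi} with Theorem~\ref{thm:lh} gives $\varphi_0(b)=\phib(\rho)$. If
this number is positive, comparing~\eqref{eq:f} with Theorem~\ref{thm:lh} gives
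$\Rlh(\Phi(f_0b))=\Rlh(\fb(\rho))$. Since $\Rlh$ is injective, $\Phi(f_0b)=\fb(\rho)$.
\end{proof}

Part (3) requires one more statement, whose proof uses parts (1) and (2).

\begin{theorem}\label{thm:inverse}
For every system $\tau$ with a $\theta$-set, $EF\tau=\tau$.
\end{theorem}
\begin{proof} See Section~\ref{sec:inverse}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
Let $\rho=\Phi(b)$. By part (1), $e_0b=0$ if and only if $\eb(\rho)=0$. Otherwise let
$\sigma=\Phi(e_0b)$, so that $\phib(\sigma)>0$ and $\rho=\fb(\sigma)$. If an optimal set of
$\sigma$ contains a string of length one, all its strings are singular by~\eqref{eq:G2}.
Hence $F(\sigma^\circ)$ is $\rho^\circ$ together with some further null strings. These do not
change the greatest optimal set as a multiset. So $E(\rho^\circ)$ has the same strings of
positive length as $EF(\sigma^\circ)=\sigma^\circ$, that is, $\eb(\rho)=\sigma$.
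\end{proof}

\section{Proof of Theorem~\ref{thm:d}}\label{sec:d}

Let $t=(a,\ell,m)$ be the string through which $d_a$ acts on $\tau$. We regard equal strings
as distinguishable, and follow each string through the operations. Order the strings as in
Lemma~\ref{lem:lattice}, with $t$ first among the $a$-strings of length $\ell$. This order is
also valid for $d_a\tau$. Let $S$ and $S'$ be the least optimal sets of $\tau$ and $d_a\tau$.
Lengths, colabels and gains refer to $\tau$ unless we say otherwise.

\subsection{Exchanging one string}
For a $\theta$-set $U$ put $\gamma_k(U)=(\alpha_a|\beta(U_{<k}))$. This is $0$ for small $k$
and $(\theta|\alpha_a)\ge0$ for large $k$. Moreover,
\begin{equation}\label{eq:mono}
\gamma_{k+1}(U)\le\gamma_k(U)\quad\text{unless $U$ has an $a$-string of length $k$.}
\end{equation}
Let $v\in U$ and $w\notin U$ be $a$-strings with $\ell_v\le\ell_w$, and let $V=U-v+w$. For
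$\ell_v<k\le\ell_w$ we have $\beta(V_{<k})=\beta(U_{<k})-\alpha_a$. The column count used
for~\eqref{eq:G2} therefore gives
\begin{equation}\label{eq:swap}
\begin{split}
G(V)-G(U)&=c_v-c_w+\sum_{\ell_v<k\le\ell_w}(\gamma_k(U)-1)\\
&=c_v-c_w+\sum_{\ell_v<k\le\ell_w}(\gamma_k(V)+1).
\end{split}
\end{equation}

\begin{lemma}\label{lem:down}
Let $v\notin S$ be an $a$-string with $g=\gamma_{\ell_v+1}(S)<0$. Then $S$ contains an
$a$-string longer than $v$. If $w$ is the first one, then $c_v+g\ge c_w$. Equality implies
$\gamma_k(S)=-1$ for $\ell_v+1<k\le\ell_w$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mono}, $w$ exists and $\gamma_k(S)\le g$ for $\ell_v<k\le\ell_w$. The set
$S-w+v$ is smaller than $S$, so it is not optimal. By~\eqref{eq:swap},
\[
1\le c_v-c_w+\sum_{\ell_v<k\le\ell_w}(\gamma_k(S)+1).
\]
The first term of the sum is $g+1$, and the others are nonpositive.
\end{proof}

\begin{lemma}\label{lem:up}
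Let $U$ be a $\theta$-set with $t\notin U$ and $g=\gamma_\ell(U)>0$. Then $U$ contains an
$a$-string shorter than $t$. If $v$ is the last one, then $G(U-v+t)\ge G(U)+g$. Equality
implies $c_v=m+1$ and $\gamma_k(U)=1$ for $\ell_v<k<\ell$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mono}, $v$ exists and $\gamma_k(U)\ge g$ for $\ell_v<k\le\ell$. The choice of
$t$ gives $c_v-m\ge1$. In~\eqref{eq:swap} the last term of the sum is $g-1$, and the others
are nonnegative.
\end{proof}

\begin{lemma}\label{lem:apart}
If $t\notin S$, then $\gamma_\ell(S)=\gamma_{\ell+1}(S)=0$, and $S$ has no string $s$ of
length $\ell$ with $(\alpha_a|\alpha_s)\ne0$.
\end{lemma}
\begin{proof}
Replacing an $a$-string of length $\ell$ in $S$ by $t$ would give a smaller optimal set, so
there is no such string. Lemma~\ref{lem:up} gives $\gamma_\ell(S)\le0$. Lemma~\ref{lem:down}
with $v=t$ gives $\gamma_{\ell+1}(S)\ge0$, since $c_w\ge m$. By~\eqref{eq:mono} both numbers
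vanish. Hence $S$ has no string of length $\ell$ and of a color adjacent to $a$.
\end{proof}

\subsection{Parts (1) and (2)}
The strings of $S$ keep their colabels under $F$. An $a$-string $v\notin S$ receives the
colabel $c_v+\gamma_{\ell_v+1}(S)$, which is at least $m$ by Lemma~\ref{lem:down}. The string
$t$ keeps the colabel $m$, by Lemma~\ref{lem:apart} if $t\notin S$. This proves (1).

Let $H(U)$ be the gain of $U$ in $d_a\tau$, increased by $(\theta|\alpha_a)$. Then
\begin{equation}\label{eq:H}
H(U)=\begin{cases}G(U)&\text{if }t\in U,\\ G(U)+\gamma_\ell(U)&\text{if }t\notin U.\end{cases}
\end{equation}
Indeed, if $t\in U$, the changes of the colabels cancel the change of the double sum
in~\eqref{eq:G}. If $t\notin U$, only colabels change, and their sum increases by
$(\theta|\alpha_a)-\gamma_\ell(U)$.

By Lemma~\ref{lem:up}, $H(U)\le\psi(\tau)$ for all $U$. By Lemma~\ref{lem:apart},
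$H(S)=\psi(\tau)$. This proves (2), and it shows that $S'\le S$.

\subsection{The strings selected on the two routes}
Call an $a$-string $v\notin S$ \textbf{critical} if
\begin{itemize}
\item $t\in S$, $\ell_v\le\ell-2$ and $c_v=m+1$;
\item $S$ has no $a$-string of length strictly between $\ell_v$ and $\ell$;
\item $\gamma_k(S)=-1$ for $\ell_v<k\le\ell$.
\end{itemize}
In this situation $S$ has no string $s$ with $(\alpha_a|\alpha_s)\ne0$ and
$\ell_v<\ell_s<\ell$. In the next two lemmas, selected strings are determined up to exchanging
equal strings, which does not affect the result of an operator.

\begin{lemma}\label{lem:Sprime}
If there is no critical string, $F$ acts on $d_a\tau$ through $S$. Otherwise it acts through
$S-t+v$, where $v$ is a shortest critical string.
\end{lemma}
\begin{proof}
If $v$ is critical, then $G(S-t+v)=G(S)-1$ by~\eqref{eq:swap}, and $\gamma_\ell(S-t+v)=1$.
By~\eqref{eq:H}, $S-t+v$ is optimal in $d_a\tau$. Its total length there is smaller than that
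of $S$. So it suffices to show that $S'$ either equals $S$ as a multiset of $d_a\tau$, or has
the form $S-t+v$ with $v$ critical.

Suppose $S'\ne S$. Then $S'<S$, so $S'$ is not optimal in $\tau$. By~\eqref{eq:H},
$t\notin S'$ and $\gamma_\ell(S')>0$. Apply Lemma~\ref{lem:up} to $S'$, and let $v$ be the
string it provides. Equality holds there because $H(S')=\psi(\tau)$. Thus $S'-v+t$ is optimal
in $\tau$, and
\[
S'<S\le S'-v+t .
\]
The outer sets differ in only one position. Hence $S=S'-v+w$, where $w$ comes after $v$ and
not after $t$. If $w\ne t$, then $\ell_w<\ell$ and $c_w\ge m+1=c_v$. Then~\eqref{eq:swap}
gives $G(S)\le G(S')$, a contradiction. So $S'=S-t+v$, with $c_v=m+1$.

If $\ell_v=\ell-1$, then $v$ and $t$ are equal strings in $d_a\tau$. If $\ell_v\le\ell-2$,
then $0<\gamma_\ell(S')\le\gamma_{\ell-1}(S')=1$. Thus $\gamma_k(S)=\gamma_k(S')-2=-1$ for
$\ell_v<k\le\ell$, and $v$ is critical.
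\end{proof}

\begin{lemma}\label{lem:tprime}
If there is no critical string, $d_a$ acts on $F\tau$ through $t$. Otherwise it acts through
a shortest critical string.
\end{lemma}
\begin{proof}
In $F\tau$, both $t$ and the critical strings have the minimal colabel $m$, and the critical
strings are shorter than $t$. Let $v$ be any $a$-string that in $F\tau$ has colabel $m$ and
is shorter than $t$. We show that $v$ is critical.

If $v\in S$, then $c_v=m$ and so $\ell_v\ge\ell$. When $t\notin S$ this inequality is strict,
by Lemma~\ref{lem:apart}. In either case $v$ is not shorter than $t$ in $F\tau$. Hence
$v\notin S$ and $\ell_v<\ell$. It follows that $c_v>m$ and
$g=\gamma_{\ell_v+1}(S)=m-c_v<0$.

Equality must then hold in Lemma~\ref{lem:down}, with $c_w=m$. Thus $\ell_w\ge\ell$ and
$\gamma_\ell(S)\le g<0$. By Lemma~\ref{lem:apart} we have $t\in S$, so $w=t$. Since $v$ is
shorter than $t$ in $F\tau$, we get $\ell_v\le\ell-2$. Finally,
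$-1=\gamma_{\ell_v+2}(S)\le g<0$ gives $g=-1$. So $v$ is critical.
\end{proof}

\subsection{Part (3)}
Consider a string $y$ that is not shortened. Each time a string $x$ with current length at
most $\ell_y$ is shortened, the colabel of $y$ increases by $(\alpha_x|\alpha_y)$. By
Lemmas~\ref{lem:Sprime} and~\ref{lem:tprime}, the routes $Fd_a$ and $d_aF$ remove the same
boxes from the same strings. So they agree on $y$, and all final lengths agree. It remains to
compare the colabels of the shortened strings.

\smallskip\noindent\textbf{Case 1: $t\notin S$.}
Since $\gamma_\ell(S)=\gamma_{\ell+1}(S)=0$, both routes turn $t$ into $(a,\ell-1,m+1)$. The
colabel of $s\in S$ increases by $(\alpha_a|\alpha_s)$ under $Fd_a$ when $\ell_s\ge\ell$, and
under $d_aF$ when $\ell_s>\ell$. These changes agree by Lemma~\ref{lem:apart}.

\smallskip\noindent\textbf{Case 2: $t\in S$ and no string is critical.}
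Both routes turn $t$ into $(a,\ell-2,m+1)$. On both routes the colabel of $s\in S-t$
increases by $(\alpha_a|\alpha_s)$ when $\ell_s\ge\ell$.

\smallskip\noindent\textbf{Case 3: $v$ is a shortest critical string.}
Under $Fd_a$, the colabel of $v$ stays $m+1$. That of $t$ goes from $m$ to $m+1$ and then to
$m+1+\gamma_\ell(S-t+v)=m+2$. Under $d_aF$, the colabel of $v$ goes from $m+1$ to $m$ and
back to $m+1$. That of $t$ is first kept and then increased to $m+2$. The colabel of
$s\in S-t$ increases by $(\alpha_a|\alpha_s)$ under $Fd_a$ when $\ell_s\ge\ell$, and under
$d_aF$ when $\ell_s>\ell_v$. These changes agree because $v$ is critical. \qed

\section{Proof of Theorem~\ref{thm:factor}}\label{sec:factor}

We use the notation of Definition~\ref{def:walk}. For $0\le j\le r$, let $\tau_j$ be formed
in the same way as $\tau'$, but using only $t_1,\dots,t_j$. Then $\tau_0=\tau-\varpi_1$ and
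$\tau_r=\tau'$.

In $\tau_j$, a string $v$ not yet chosen has colabel $c_v-(\alpha_v|\mu_i)$, where $i$ counts
those of $t_1,\dots,t_j$ that have length at most $\ell_v$. This is negative only if $c_v=0$
and $(\alpha_v|\mu_i)=1$, and then it equals $-1$. In that case $i=j$, since otherwise $v$
would have been eligible after step $i$ and shorter than $t_{i+1}$. So the strings of
$\tau_j$ with negative colabel are exactly the eligible ones.

In particular $\tau_r$ has no negative colabel. For $j<r$, let $a$ be the color of $t_{j+1}$.
Then $d_a$ acts on $\tau_j$ through $t_{j+1}$, and it does not affect the strings already
shortened, because they are shorter than $t_{j+1}$. Hence
\begin{equation}\label{eq:steps}
\tau_{j+1}=d_a\tau_j ,
\end{equation}
and the walk is one way of running the process.

There is a choice of color only if $(\mu_j|\alpha_a)=1$ for two values of $a$. This happens
only in type $D_n^{(1)}$ at the letter $n-1$, for the colors $n-1$ and $n$. Suppose both
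colors have eligible strings. The operators $d_{n-1}$ and $d_n$ commute, and neither affects
strings of the other color, so $\tau_{j+2}=d_{n-1}d_n\tau_j$. Apply either one to $\tau_j$.
No negative colabel remains in its own color. The strings of color $n-2$ that it affects had
colabel $c_v-(\alpha_{n-2}|\mu_j)=c_v+1$, so their colabels stay nonnegative. The next step
is therefore forced to be the other operator, and both choices lead to $\tau_{j+2}$. \qed

\section{Proof of Theorem~\ref{thm:lh}}\label{sec:lh}

Let $\tau=\rho\cup(Z+\varpi_1)$ and $\Delta(\tau)=(\mu',\tau')$. The added $1$-string is not
singular, and a walk begins with a $1$-string. So the walk on $\tau$ chooses only strings of
positive length, and coincides with the walk on $\rho$. Thus $\mu'=\mu$, and $\tau'$ is
$(\rho')^\circ$ together with some further null strings. In particular
$\psi(\tau')=\phib(\rho')$.

By~\eqref{eq:G2}, a $\theta$-set of $\tau$ containing a string of length zero has gain at
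most $0$. Together with~\eqref{eq:DeltaF} this gives
\[
\phib(\rho)=\max(0,\psi(\tau))=\max\bigl(0,\phib(\rho')-(\theta|\mu)\bigr).
\]

Now assume $\phib(\rho)>0$. The optimal sets of $\tau$ lie in $\rho$. So the strings of
positive length in $\sigma=F\tau$ form $\fb(\rho)$, and all other strings of $\sigma$ have
length zero. Theorem~\ref{thm:d}(1) shows that $\fb(\rho)\in\Prop$. By~\eqref{eq:DeltaF},
$\Delta(\sigma)=(\mu,F\tau')$.

\subsection{Case 1: $\phib(\rho')>0$}
The system $F\tau'$ consists of $\fb(\rho')$ and strings of length zero. It has no string of
negative length, so the walk on $\sigma$ chooses no string of length zero. This walk is
therefore the walk on $\fb(\rho)$, and $\Rlh(\fb(\rho))=(\mu,\fb(\rho'))$.

\subsection{Case 2: $\phib(\rho')=0$}
Here $(\theta|\mu)=-1$, and the least optimal set of $\tau'$ is $Z$. Hence the strings of
negative length in $F\tau'$ form a $\theta$-set, and the strings of positive length form
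$\rho'+\theta$.

It follows that the walk on $\sigma$ first chooses $j$ strings of length zero whose roots add
up to $\theta$, and afterwards only strings of positive length. Let $a_1,\dots,a_k$ be the
colors of the latter. Then
\[
\sum_i\alpha_{a_i}=\varpi_1-\theta-\mu,\qquad(\theta|\varpi_1-\theta-\mu)=1-2+1=0.
\]
Since $\theta$ is dominant, $(\theta|\alpha_{a_i})=0$ for every $i$.

Let $\sigma_j$ be the intermediate system defined in Section~\ref{sec:factor}. Its strings of
positive length form $\fb(\rho)-\varpi_1+\theta$. By~\eqref{eq:steps}, the operators
$d_{a_1},\dots,d_{a_k}$ act in turn through strings of positive length and colabel $-1$, and
transform this part into $\rho'+\theta$ together with null strings.

Shifting by $\theta$ does not change the colabels in the colors $a_i$. So the same operators
are valid steps of the process in Theorem~\ref{thm:factor} for $\fb(\rho)$, and they
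transform $\fb(\rho)-\varpi_1$ into $\rho'$ together with null strings. No negative colabel
is left, so the process is complete. Hence
\[
\Rlh(\fb(\rho))=\Bigl(\varpi_1-\sum_i\alpha_{a_i},\,\rho'\Bigr)=(\mu+\theta,\rho'),
\]
as claimed. \qed

\section{Proof of Theorem~\ref{thm:inverse}}\label{sec:inverse}

All systems in this section contain a $\theta$-set. We show that $EF$ permutes certain finite
sets and never decreases the sum of the squared lengths.

\subsection{Injectivity}
Adding $k$ to all lengths commutes with $E$ and $F$, and raises $\psi$ by $k$. By a shift and
such a translation, any two systems can be moved simultaneously into $\Prop$, with
$\psi\ge2$. There $F=\fb$, and both systems lie in one $\RC(B)$ by
Lemma~\ref{lem:stable}(1). Parts (1) and (2) of Theorem~\ref{thm:main} now show that $F$ is
injective and that $\psi(F\tau)=\psi(\tau)-1$ for all $\tau$.

Define an involution on strings by $\iota(a,\ell,c)=(a,-\ell,c-(\theta|\alpha_a)\ell)$. Since
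$\min(-\ell,-\ell')=\min(\ell,\ell')-\ell-\ell'$, formula~\eqref{eq:G} gives
$G(\iota U)=G(U)$. So $\iota$ exchanges least and greatest optimal sets, and the definitions
give
\[
\iota E\tau=F\iota\tau-\theta .
\]
Hence $E$ is injective and $\psi(E\tau)=\psi(\tau)+1$.

\subsection{An invariant finite set}
We first check that $E$ maps $\Prop$ into $\Prop$. Let $P$ be the greatest optimal set of an
element of $\Prop$, let $v\notin P$ be an $a$-string, and put $g=\gamma_{\ell_v}(P)$. The new
colabel of $v$ is $c_v-g$. If $g>0$, let $w$ be a longest $a$-string of $P$ shorter than $v$.
The set $P-w+v$ is not optimal, so~\eqref{eq:mono} and~\eqref{eq:swap} give
$c_w-c_v+g-1\le-1$. Thus $c_v-g\ge c_w\ge0$.

Next consider
\[
K(\tau)=\sum_{v\in\tau}c_v+\frac12\sum_{v,w\in\tau}(\alpha_v|\alpha_w)\min(\ell_v,\ell_w).
\]
Under $F$ or $E$, the changes of the colabels cancel the changes of the terms that pair a
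selected string with another string outside the selected set. The pairs of selected strings
change $K$ by $\mp\frac12\|\theta\|^2$. So $F$ lowers $K$ by one and $E$ raises it by one.

Let $X$ be the set of all $\tau\in\Prop$ with prescribed values of $|\tau|$, $K(\tau)$ and
$\psi(\tau)\ge2$. This set is finite. By Theorem~\ref{thm:d}(1), \eqref{eq:G2} and the above,
$EF$ maps $X$ injectively into itself. So $EF$ permutes $X$.

\subsection{Conclusion}
Let $\tau\in X$. Let $\overline S$ be the image in $F\tau$ of the least optimal set of
$\tau$, and let $P$ be the greatest optimal set of $F\tau$. The gain of $\overline S$ is
$\psi(\tau)-1=\psi(F\tau)$. So $\overline S$ is optimal and $|\overline S|\le|P|$. For
$Q(\tau)=\sum_v\ell_v^2$ we get
\[
Q(EF\tau)-Q(\tau)=2\bigl(|P|-|\overline S|\bigr)\ge0 .
\]
The left side sums to zero over $X$, so $|P|=|\overline S|$ for every $\tau\in X$. By
Lemma~\ref{lem:lattice}, $P=\overline S$, and therefore $EF\tau=\tau$. Every system can be
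shifted and translated into such a set $X$, which completes the proof. \qed

\section{Proof of Theorem~\ref{thm:fold}}\label{sec:fold}

A hat denotes the corresponding object of type $\widehat\g$. We use two known results.

\begin{enumerate}
\item[(a)] By~\cite{OSScr}, $\Phi$ is a classical crystal isomorphism and $\Phi\circ R=\Phi$.
There is an embedding $\emb$ of paths of type $\g$ into paths of type $\widehat\g$, defined
factor by factor and preserving maximal elements, such that
$\widehat\Phi\circ\emb=\emb\circ\Phi$. The ambient crystal of $B^{1,1}$ has a tensor factor
of the form $\widehat B^{1,s}$.
\item[(b)] By~\cite{OSSh2}, on $B^{1,1}$ the map $\emb$ multiplies $\varepsilon_0$ and
$\varphi_0$ by $\kappa$, and $\emb\circ f_0=\widehat f_0^{\,\kappa}\circ\emb$.
\end{enumerate}

We prove the first two formulas by induction on the size of $\Psi(b)$. If $\Psi(b)$ has no
$1$-string, then neither has $\Phi(b)$. As in Section~\ref{sec:outline}, both
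$\phib(\Psi(b))$ and $\varphi_0(b)$ are then zero.

Otherwise, (a) and Lemma~\ref{lem:stable}(2) show that $\Psi$ is unchanged by $R$ and by
tensoring with a maximal element on the right. Since~\eqref{eq:vacuum} holds in every type,
we may again assume $b=x\otimes b'$ with $x\in B^{1,1}$.

If $x$ is not maximal, then $|\Psi(b')|<|\Psi(b)|$. If $x$ is maximal, then $\Psi(b')$ and
$\Psi(b)$ have the same lengths and labels by Theorem~\ref{thm:known}(3), and the colabels of
the $1$-strings are smaller in $\Psi(b')$. So the induction hypothesis applies to $b'$. By
Theorem~\ref{thm:main} and the injectivity of $\widehat\Phi$, it says that
\[
\widehat\varphi_0(\emb\,b')=\kappa\,\varphi_0(b'),\qquad
\widehat f_0^{\,\kappa}(\emb\,b')=\emb(f_0b').
\]
In view of (b), all numbers in the tensor product rule for $\emb\,x\otimes\emb\,b'$ are
$\kappa$ times those for $x\otimes b'$. Hence
$\widehat\varphi_0(\emb\,b)=\kappa\,\varphi_0(b)$, and all $\kappa$ applications of
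$\widehat f_0$ act on the factor on which $f_0$ acts. This gives
$\widehat f_0^{\,\kappa}(\emb\,b)=\emb(f_0b)$. Applying $\widehat\Phi$ and
Theorem~\ref{thm:main} yields the first two formulas.

If $e_0b\ne0$, the result for $e_0b$ shows that
$\emb(e_0b)=\widehat e_0^{\,\kappa}(\emb\,b)$. The third formula now follows from
Theorem~\ref{thm:main}(3). \qed

\section{Proof of Corollary~\ref{cor:level}}\label{sec:level}

Let $\rho=\Phi(b)\in\RCb(B)$. Since the weight is zero, $\varepsilon_0(b)=\phib(\rho)$. If
all lengths are at most $L$, then $\phib(\rho)\le L$ by~\eqref{eq:G2}.

Conversely, suppose that the largest length is $M>L$. Let $\beta$ be the sum of the roots of
the strings of length $M$. Since $s_j\le M-1$ for all $j$, we have for every $a$
\[
p_M^{(a)}=(\alpha_a|\wt\,\rho)=0,\qquad 0\le p_{M-1}^{(a)}=(\alpha_a|\beta).
\]
So all strings of length $M$ are singular, and $\beta$ is dominant and nonzero.

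We claim that $\theta\le\beta$ coefficientwise. Let $\alpha$ be maximal among the positive
roots $\le\beta$. If $\alpha\ne\theta$, choose $a$ with $(\alpha|\alpha_a)=-1$. Then
$\alpha+\alpha_a$ is a root, so $\alpha_a$ does not occur in $\beta-\alpha$. This gives
$(\beta|\alpha_a)\le(\alpha|\alpha_a)<0$, a contradiction.

Thus $\rho$ has a $\theta$-set of singular strings of length $M$. Its gain is $M$, so
$\varepsilon_0(b)>L$. This proves the first assertion.

By~\cite{OSSS}, $D(b)$ equals $\cc(\nu)$ plus the sum of the colabels of $\Phi(b)$. For fixed
$\nu$, the colabels of the $a$-strings of length $i$ form an arbitrary multiset of
$N_i^{(a)}$ integers between $0$ and $p_i^{(a)}$. Summing over these multisets gives the
$q$-binomial coefficients. \qed

\appendix
\section{Proofs of Lemmas~\ref{lem:stable} and~\ref{lem:lattice}}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
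(1) For fixed $B$ and $\rho$, the vacancy numbers are bounded below. Appending $C_N$ raises
every vacancy number and every label by $N$.

(2) Let $b\in\Path(B)$, let $u$ be maximal in $\Path(B')$, and let $u_N$ be maximal in
$\Path(C_N)$. For large $N$ we may regard $\Phi(b)$ as an element of $\RC(B,B',C_N)$. By
Theorem~\ref{thm:known}(3), its inverse image begins with the factors of $b$, and the empty
system remains after these are removed. The empty system corresponds to the maximal element,
so $\Phi(b\otimes u\otimes u_N)=\Phi(b)$. The same argument, applied to the path
$b\otimes u$, gives $\Phi(b\otimes u\otimes u_N)=\Phi(b\otimes u)$.

(3) By (1), any two elements of $\Prop$ lie in $\RC((1,1),C_N)$ for some $N$. On this set
$\Rlh$ is injective by parts (1) and (3) of Theorem~\ref{thm:known}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
For $\theta$-sets $U$ and $V$, form $U\wedge V$ and $U\vee V$ by taking the earlier and the
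later string in each position $(a,j)$. These are again $\theta$-sets. Let $\ell_{a,j}$ be the
length in position $(a,j)$.

For two strings of one color, the minimum in~\eqref{eq:G} is the length in the earlier
position. So $G$ is a sum of terms that each depend on the string in one position, and of
terms $\min(\ell_{a,j},\ell_{a',j'})$ with $a$ and $a'$ adjacent, each with coefficient $+1$.
The function $\min$ is supermodular. Therefore
\[
G(U\wedge V)+G(U\vee V)\ge G(U)+G(V).
\]
So the optimal sets are closed under $\wedge$ and $\vee$, and there is a least and a greatest
one.

An optimal set with the same total length as the least one has the same length in every
position. Among the strings of a given color and length, an optimal set uses those with the
smallest colabels. So the two sets agree as multisets. The same argument applies to the
greatest optimal set.
\end{proof}

\begin{thebibliography}{99}

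\bibitem{DS} L.~Deka, A.~Schilling,
\textit{New fermionic formula for unrestricted Kostka polynomials},
J. Combin. Theory Ser. A \textbf{113} (2006) 1435--1461.

\bibitem{HKOTY} G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, Y.~Yamada,
\textit{Remarks on fermionic formula},
Contemp. Math. \textbf{248} (1999) 243--291.

\bibitem{KKR} S.~V.~Kerov, A.~N.~Kirillov, N.~Yu.~Reshetikhin,
\textit{Combinatorics, the Bethe ansatz and representations of the symmetric group},
J. Soviet Math. \textbf{41} (1988) 916--924.

\bibitem{KR} A.~N.~Kirillov, N.~Yu.~Reshetikhin,
\textit{The Bethe Ansatz and the combinatorics of Young tableaux},
J. Soviet Math. \textbf{41} (1988) 925--955.

\bibitem{KSS} A.~N.~Kirillov, A.~Schilling, M.~Shimozono,
\textit{A bijection between Littlewood--Richardson tableaux and rigged configurations},
Selecta Math. (N.S.) \textbf{8} (2002) 67--135.

\bibitem{KSY1} A.~Kuniba, R.~Sakamoto, Y.~Yamada,
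\textit{Tau functions in combinatorial Bethe ansatz},
Nuclear Phys. B \textbf{786} (2007) 207--266.

\bibitem{KSY2} A.~Kuniba, R.~Sakamoto, Y.~Yamada,
\textit{Generalized energies and integrable $D_n^{(1)}$ cellular automaton},
arXiv:1001.1813.

\bibitem{OSaS} M.~Okado, R.~Sakamoto, A.~Schilling,
\textit{Affine crystal structure on rigged configurations of type $D_n^{(1)}$},
J. Algebraic Combin. \textbf{37} (2013) 571--599.

\bibitem{OSSS} M.~Okado, R.~Sakamoto, A.~Schilling, T.~Scrimshaw,
\textit{Type $D_n^{(1)}$ rigged configuration bijection},
J. Algebraic Combin. \textbf{46} (2017) 341--401.

\bibitem{OSano} M.~Okado, N.~Sano,
\textit{KKR type bijection for the exceptional affine algebra $E_6^{(1)}$},
arXiv:1105.1636.

\bibitem{OSScr} M.~Okado, A.~Schilling, T.~Scrimshaw,
\textit{Rigged configuration bijection and proof of the $X=M$ conjecture for nonexceptional
affine types}, J. Algebra \textbf{516} (2018) 1--37.

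\bibitem{OSSh1} M.~Okado, A.~Schilling, M.~Shimozono,
\textit{A crystal to rigged configuration bijection for nonexceptional affine algebras},
in Algebraic Combinatorics and Quantum Groups, World Scientific, 2003, 85--124.

\bibitem{OSSh2} M.~Okado, A.~Schilling, M.~Shimozono,
\textit{Virtual crystals and Kleber's algorithm},
Comm. Math. Phys. \textbf{238} (2003) 187--209.

\bibitem{Sak} R.~Sakamoto,
\textit{Rigged configurations and Kashiwara operators},
SIGMA \textbf{10} (2014) 028, 88 pages.

\bibitem{SalS} B.~Salisbury, T.~Scrimshaw,
\textit{Rigged configurations and the $*$-involution}, arXiv:1601.06137.

\bibitem{S06} A.~Schilling,
\textit{Crystal structure on rigged configurations},
Int. Math. Res. Not. (2006), Article ID 97376.

\bibitem{S07} A.~Schilling,
\textit{$X=M$ Theorem: Fermionic formulas and rigged configurations under review},
arXiv:math/0512161.

\bibitem{SS} A.~Schilling, M.~Shimozono,
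\textit{Fermionic formulas for level-restricted generalized Kostka polynomials and coset
branching functions}, Comm. Math. Phys. \textbf{220} (2001) 105--164.

\bibitem{SW} A.~Schilling, Q.~Wang,
\textit{Promotion operator on rigged configurations of type $A$},
Electron. J. Combin. \textbf{17} (2010), Research Paper 24.

\bibitem{Scr1} T.~Scrimshaw,
\textit{A crystal to rigged configuration bijection and the filling map for type
$D_4^{(3)}$}, arXiv:1505.05910.

\bibitem{Scr2} T.~Scrimshaw,
\textit{Uniform description of the rigged configuration bijection}, arXiv:1703.08945.

\end{thebibliography}
\end{document}
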